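# A short proof of the Liouville theorem for minimal disks, with the sharp exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colding and Minicozzi proved that on a properly immersed minimal disk with area growth at most $C_ar^2$, a harmonic function bounded below by $-C(1+|x|^\alpha)$ is constant if $\alpha<-\log_2(1-e^{-24C_a})$. We prove this by applying Green's formula once, to two explicit functions. The proof works for all $\alpha<\pi/C_a$, which is sharp. A variant treats the endpoint and does not use minimality.

## 1. Introduction

Let $x:\Sigma\to\mathbb R^N$ be a proper minimal immersion of an open disk. We write $|B_r\cap\Sigma|$ for the area of $\{|x|<r\}\subset\Sigma$ in the induced metric.

**Theorem 1.** *Suppose that $|B_r\cap\Sigma|\le C_ar^2$ for all $r>0$. If $u$ is harmonic on $\Sigma$ and*

$$u\ge -C\,(1+|x|^\alpha)\tag{1}$$

*for some constant $C$ and some $\alpha<\pi/C_a$, then $u$ is constant.*

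### Previous results

Colding and Minicozzi [CM1, Theorem 1.1] proved this statement for

$$\alpha<\alpha_0:=-\frac{\log(1-e^{-24C_a})}{\log 2}.$$

The same range appears in their survey [CM2, Theorem 8.1]. For $y>0$ we have $-\log(1-e^{-y})\le (e^y-1)^{-1}\le 1/y$, so

$$\alpha_0\le \frac1{24\,C_a\log2}<\frac{\pi}{C_a}.$$

Thus Theorem 1 contains their theorem. For Enneper's surface, with $C_a=3\pi$, one has $\alpha_0<10^{-98}$, while $\pi/C_a=1/3$ is exactly the obstruction noted in [CM1].

The proof in [CM1] is the simplest earlier proof that I know. It has four stages:

1. An energy estimate bounds the logarithm of a positive harmonic function.
2. Level curves are shown to be long, using the Jordan curve theorem, the convex hull property, the maximum principle and unique continuation.
3. Sard's theorem and the coarea formula turn these two facts into an oscillation estimate.
4. That estimate is iterated over dyadic scales.

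Their argument also gives a local Hölder estimate, which is not treated here.

There is also a heavier route through structure theory. By Li's theorem [L], $\Sigma$ has finite total curvature. By Chern and Osserman [CO], it then has a polynomial conformal parametrization, and the question reduces to one on $\mathbb C$. The exponent $\pi/C_a$ could be extracted in this way, although I have not seen it stated. Related growth estimates of Denjoy–Ahlfors type are due to Miklyukov and Tkachev [MT]. None of these results is used below.

### What is new

The main contribution is the proof in Section 2. It replaces all four stages above by a single integration by parts, and it uses neither uniformization nor curvature. The topology enters only through the existence of a harmonic conjugate. Minimality enters only through the identity $\Delta|x|^2=4$.

The proof also loses nothing in the exponent, as the examples in Section 3 show. Section 4, which is not needed for Theorem 1, proves an endpoint version for general simply connected surfaces.

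The ingredients are classical. The function $h$ below is the chordal potential from the Ahlfors–Shimizu form of Nevanlinna's first main theorem [H, Chapter 1]. We place its pole at an omitted value that moves with the radius, as in the usual proof of the Borel–Carathéodory inequality. The function $\varphi$ is a regularized form of the weight behind the mean value inequality on minimal surfaces [CM3, Chapter 1].

## 2. Proof of Theorem 1

Suppose that $u$ is not constant. Increasing $\alpha$ if necessary, assume $0<\alpha<\pi/C_a$. Fix $\lambda$ so large that

$$A:=\int_{|w|<\lambda}\frac{d^2w}{(1+|w|^2)^2}=\frac{\pi\lambda^2}{1+\lambda^2}>\alpha\, C_a .\tag{2}$$

Since $\Sigma$ is simply connected, $u=\operatorname{Re}f$ for a holomorphic function $f$ on $\Sigma$. Choose $p$ with $df(p)\neq0$, and replace $f$ by $a(f-f(p))$ with $a>0$ large. This changes only the constant $C$ in (1), which we take to be at least $1$. By the inverse function theorem, $f$ now maps a relatively compact open set $U\subset\Sigma$ conformally onto $\{|w|<\lambda\}$.

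For large $R$, put

$$M=C(1+R^\alpha),\qquad t=\frac{1+|x|^2}{R^2},\qquad \Omega=\{t<1\}.$$

Then $U\subset\Omega\subset\{|x|<R\}$, and $\overline\Omega$ is compact by properness. The two functions are

$$h=\log\frac{(1+9M^2)(1+|f|^2)}{|f+3M|^2},\qquad\qquad \varphi=t-1-\log t .$$

**The function $h$.** On $\overline\Omega$ we have $u\ge-M$, so

$$|f+3M|^2=|f|^2+6Mu+9M^2\ \ge\ |f|^2+3M^2\ >\ 1+|f|^2.\tag{3}$$

Also $|f+3M|^2\le(1+9M^2)(1+|f|^2)$ by Cauchy–Schwarz. Hence $h$ is smooth near $\overline\Omega$, and on $\overline\Omega$

$$0\le h\le\log(1+9M^2).\tag{4}$$

The function $\log|f+3M|^2$ is harmonic there. In the plane, $\Delta\log(1+|w|^2)=4(1+|w|^2)^{-2}$. Since $f$ is holomorphic with Jacobian $|\nabla u|^2$, it follows that

$$\Delta h=\frac{4|\nabla u|^2}{(1+|f|^2)^2}\ge0,\qquad\qquad\int_U\Delta h=4A.\tag{5}$$

**The function $\varphi$.** We have $\varphi\ge0$. Both $\varphi$ and $\nabla\varphi$ vanish on $\partial\Omega$, where $t=1$. On the fixed set $U$, we have $\varphi\ge2\log R-O(1)$ as $R\to\infty$.

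Minimality gives $\Delta t=4/R^2$. Also $|\nabla t|^2\le4|x|^2/R^4\le4t/R^2$. Therefore

$$\Delta\varphi=\Big(1-\frac1t\Big)\Delta t+\frac{|\nabla t|^2}{t^2}\le\frac4{R^2}.\tag{6}$$

**Green's formula.** There are no boundary terms, so (4), (5), (6) and $|\Omega|\le C_aR^2$ give

$$4A\,\big(2\log R-O(1)\big)\ \le\ \int_\Omega\varphi\,\Delta h\ =\ \int_\Omega h\,\Delta\varphi\ \le\ 4C_a\log(1+9M^2).$$

The right side is $8\alpha C_a\log R+O(1)$. Dividing by $8\log R$ and letting $R\to\infty$ gives $A\le\alpha C_a$, which contradicts (2). $\qquad\blacksquare$

*Remark.* Green's formula requires no regularity of $\partial\Omega$ here. The field $\varphi\nabla h-h\nabla\varphi$ is smooth near $\overline\Omega$ and vanishes on $\partial\Omega$. Its extension by zero is therefore Lipschitz with compact support. The divergence of the extension vanishes almost everywhere outside $\Omega$ and has integral zero.

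## 3. Sharpness

For an integer $d\ge1$, consider the properly embedded holomorphic disk

$$x(z)=(z^d,z)\in\mathbb C^2=\mathbb R^4,\qquad z\in\mathbb C .$$

It is minimal. If $r^2=\tau^{2d}+\tau^2$, then $\{|x|<r\}=\{|z|<\tau\}$, and this set has area

$$\pi(d\,\tau^{2d}+\tau^2)\le\pi d\,r^2 .$$

So we may take $C_a=\pi d$. The nonconstant harmonic function $u=\operatorname{Re}z$ satisfies $|u|\le|x|^{1/d}$. Thus Theorem 1 fails at $\alpha=\pi/C_a$ for every $C_a\in\{\pi,2\pi,3\pi,\dots\}$.

Applied to the coordinates $x_3,\dots,x_N$, Theorem 1 gives a Bernstein theorem: if $\sum_{i\ge3}|x_i|\le C(1+|x|^\alpha)$ on $\Sigma$ with $\alpha<\pi/C_a$, then $\Sigma$ is a plane. The examples with $d\ge2$ show that this is sharp too. In particular, for $N\geq4$ the exponent in [CM1, Corollary 1.2] must be allowed to depend on $C_a$, and not on $N$ alone.

## 4. The endpoint, without minimality

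Replacing $\varphi$ by the standard logarithmic cutoff gives a more general result.

**Theorem 2.** *Let $\Sigma$ be a simply connected Riemannian surface without boundary. Let $\rho:\Sigma\to[0,\infty)$ be proper and $1$-Lipschitz, with $|\{\rho<r\}|\le C_ar^2$ for all large $r$. If $u$ is a nonconstant harmonic function on $\Sigma$, then there is $c>0$ such that*

$$\min_{\{\rho\le R\}}u\le-c\,R^{\pi/C_a}\qquad\text{for all large }R.$$

One may take $\rho$ to be the distance from a point on a complete surface, or $\rho=|x|$ on a properly immersed surface. In particular, in Theorem 1 it suffices that the negative part of $u$ be $o(|x|^{\pi/C_a})$.

*Proof.* Normalize $f$ and choose $U$ as in Section 2, now with $\lambda=1$. This does not affect the assertion. Fix $r>0$ such that $U\subset\{\rho\le r\}$ and the area bound holds for all radii at least $r$. For $R>r$, put

$$M=-\min_{\{\rho\le R\}}u\ \ge1,\qquad L=\log(R/r).$$

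Define $H(w)=|w|^2-1$ for $|w|\le1$ and $H(w)=\log|w|^2$ for $|w|\ge1$. Then $H$ is $C^{1,1}$, and $\Delta H=4\cdot\mathbf 1_{\{|w|<1\}}$ almost everywhere. Near $\{\rho\le R\}$, set

$$s=\log|f+3M|^2-H(f).$$

Write $n=\max(1,|f|)$. On $\{\rho\le R\}$, the computation (3) and the triangle inequality give $n<|f+3M|\le4Mn$. Also $2\log n-1\le H(f)\le2\log n$. So on this set

$$0<s\le m:=1+2\log(4M),\qquad-\Delta s=4|\nabla u|^2\,\mathbf 1_{\{|f|<1\}}\quad\text{a.e.}$$

In particular, $-\Delta s\ge 0$ and $\int_U(-\Delta s)=4\pi$.

Let $\psi$ equal $L$ on $\{\rho\le r\}$, $\log(R/\rho)$ on $\{r<\rho<R\}$, and $0$ elsewhere. The identity $\rho^{-2}=R^{-2}+2\int_\rho^R\tau^{-3}\,d\tau$, Fubini's theorem and the area bound give

$$\int|\nabla\psi|^2\le\int_{\{r<\rho<R\}}\rho^{-2}\le C_a(1+2L).$$

We now use the classical test function $\psi^2/s$, as in the energy estimate of [CM1]. Integrating by parts,

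$$\frac{4\pi L^2}{m}\le\int\frac{\psi^2}{s}(-\Delta s)=\int\Big(|\nabla\psi|^2-\Big|\nabla\psi-\frac\psi s\nabla s\Big|^2\Big)\le C_a(1+2L).$$

Since $4L^2\ge(2L-1)(2L+1)$, we conclude that

$$1+2\log(4M)\ \ge\ \frac{\pi}{C_a}\Big(2\log\frac Rr-1\Big).$$

Hence $M\ge cR^{\pi/C_a}$, with $c>0$ independent of $R$. $\qquad\blacksquare$

Both proofs use simple connectivity only to write $u=\operatorname{Re}f$. Both theorems therefore hold on connected oriented surfaces of any topology, provided $u$ has a single-valued harmonic conjugate. The height function of the catenoid, which grows logarithmically, has no such conjugate.
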